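\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A test function proof of the quasi-commutativity
of the Poisson and composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
Let $P$ be the Poisson operator of a symmetric elliptic operator in
divergence form with bounded measurable coefficients. Cialdea and Maz'ya
showed that a reverse Cauchy inequality for $\Phi'$ with constant $C$
makes the Dirichlet integral of $\Phi\circ Ph$ at most $C$ times that of
$P(\Phi\circ h)$. We prove this by inserting one explicit test function in
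the equation and completing a square. We also give a short proof of the
converse, which no longer requires smooth coefficients.}

\bigskip

\section{Introduction}

This note concerns the operator $Lu=-\operatorname{div}(A(x)\nabla u)$ in
a bounded domain $\Omega$, its Dirichlet integral $\D[u]$, and the solution
$Ph$ of $Lu=0$ with boundary values $h$. Given a real function $\Phi$, the
two functions $\Phi\circ Ph$ and $P(\Phi\circ h)$ agree on $\bd$, and the
second has the smaller Dirichlet integral. Cialdea and Maz'ya \cite{CM}
proved that
\begin{equation}\label{goal}
   \D[\Phi\circ Ph]\leq C\,\D[P(\Phi\circ h)]
\end{equation}
for all $h$, provided that $\Psi=\Phi'$ satisfies the reverse Cauchy
inequality
\begin{equation}\label{rci}
   (b-a)\int_a^b\Psi^2\,dt\leq C\left(\int_a^b\Psi\,dt\right)^2
\end{equation}
for all $a<b$. For smooth $A$ they also derived \eqref{rci} from
\eqref{goal}.

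Their proof writes $\D[Ph]$ as a double integral over $\bd$ and applies
\eqref{rci} to each pair of boundary points. It requires two-sided bounds
for a second derivative of the Green function, and then an approximation
of $A$ by smooth matrices. For the history of this representation, the
Douglas formula, and for its $L^p$ version, see \cite{BFR}. One could
instead take the kernel from the Markov semigroup generated by the
Dirichlet-to-Neumann operator \cite{AE}, and argue as for the
Stroock--Varopoulos inequality \cite{V}. That route relies on the
Beurling--Deny criteria, the spectral theorem and the representation of
Markov operators by measures.

Our proof uses no kernel, semigroup, maximum principle or smoothing of
coefficients. Put $u=Ph$, $v=P(\Phi\circ h)$ and
$\Theta(t)=\int_0^t\Psi^2$. For bounded $\Psi$ we write down a Lipschitz
function $F$ of two variables such that $w=F(u,v)$ has the same trace as
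$\Theta\circ u$ and satisfies
$A\nabla u\cdot\nabla w\leq C\,A\nabla v\cdot\nabla v$ pointwise. Then
\begin{equation}\label{chain}
   \D[\Phi\circ u]=\D[u,\Theta\circ u]=\D[u,w]\leq C\,\D[v].
\end{equation}

The first equality in \eqref{chain} is already used in \cite{CM}. The
function $F$ is given by a one-sided form of McShane's extension formula
\cite{McS}. It can also be read as a Hopf--Lax formula, and it plays the
part of a Hamilton--Jacobi subsolution in Carath\'eodory's method in the
calculus of variations. These devices are classical, but we have not seen
them applied to \eqref{goal}.

For the converse we keep the idea of \cite{CM} of using boundary data with
a steep transition from $a$ to $b$. A cut-off function replaces the Green
function estimates, so measurable coefficients are allowed here too. Both
proofs work in Lipschitz domains.

\section{Preliminaries}

Throughout, functions are real valued and $\Omega\subset\R^n$ is a bounded
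Lipschitz domain. The matrix $A(x)$ is symmetric, bounded and measurable,
and $A(x)\xi\cdot\xi\geq\lambda|\xi|^2$ for some $\lambda>0$. We write
\[
   \D[u,v]=\int_\Omega A\nabla u\cdot\nabla v\,dx,\qquad \D[u]=\D[u,u].
\]
For $h\in W^{1/2,2}(\bd)$, the function $Ph\in W^{1,2}(\Omega)$ is
determined by $\tr Ph=h$ and the condition
\begin{equation}\label{weak}
   \D[Ph,w_1]=\D[Ph,w_2]\quad\text{whenever } \tr w_1=\tr w_2 .
\end{equation}
It minimizes $\D$ among functions with trace $h$.

We use two standard facts about composition. If $F$ is Lipschitz on $\R^2$
and $u,v\in W^{1,2}(\Omega)$, then $F(u,v)\in W^{1,2}(\Omega)$ and
$\tr F(u,v)=F(\tr u,\tr v)$. (Approximate $u,v$ by smooth functions and use
the weak continuity of the trace.) If $f$ is Lipschitz on $\R$, then
$\nabla(f\circ u)=f'(u)\nabla u$ a.e., the product being zero where
$\nabla u=0$; see \cite[Section 2.1]{Z}.

Let $\Psi$ be a locally integrable Borel function on $\R$, and let
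$\Psi_k=\max\{-k,\min\{\Psi,k\}\}$ for $k=1,2,\dots$. The continuity of
$\Psi_k$, assumed in \cite{CM}, will not be needed. Put
\[
   \Phi(t)=\int_0^t\Psi,\qquad \Phi_k(t)=\int_0^t\Psi_k,\qquad
   \Theta_k(t)=\int_0^t\Psi_k^2 .
\]
By the chain rule,
\begin{equation}\label{theta}
   \D[\Phi_k\circ u]=\int_\Omega\Psi_k(u)^2A\nabla u\cdot\nabla u\,dx
   =\D[u,\Theta_k\circ u],
\end{equation}
and this quantity is nondecreasing in $k$. As in \cite{CM}, the two sides
of \eqref{goal}, possibly infinite, are defined by
\begin{equation}\label{defs}
\begin{split}
   \D[\Phi\circ Ph]&=\lim_{k\to\infty}\D[\Phi_k\circ Ph],\\
   \D[P(\Phi\circ h)]&=\liminf_{k\to\infty}\D[P(\Phi_k\circ h)].
\end{split}
\end{equation}

We fix an interval $J\subset\R$, which is to contain the values of $h$. The
main theorems of \cite{CM} correspond to $J=\R$, and the variant given
there for nonnegative data corresponds to $J=[0,\infty)$.\footnote{In
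Section 2 of the arXiv version of \cite{CM} the intervals in \eqref{rci}
are printed as subsets of $\R_+$. For data of arbitrary sign all intervals
of $\R$ are meant, as in the introduction of that paper.}

The first lemma reduces the direct theorem to bounded $\Psi$. For
$\Psi\geq0$ it is a special case of a result of Reznikov, Vasyunin and
Volberg \cite{RVV}; we include a proof.

\begin{lemma}\label{trunc}
If $\Psi$ satisfies \eqref{rci} for all $a<b$ in $J$, then so does each
$\Psi_k$, with the same $C$.
\end{lemma}

\begin{proof}
By \eqref{rci}, $\Phi$ is constant between any two points of $J$ at which
it takes the same value. Being continuous, it is monotone on $J$, so we may
assume that $\Psi\geq0$ there. Let a bar denote the mean over an interval
$(a,b)$ on which $\Psi$ is not a.e.\ zero, and put $f=\Psi_k$. Since
$\overline{f^2}\leq k\overline f$ and $f^2+k(\Psi-f)=f\Psi$,
\[
   \overline{f^2}\;\overline{\Psi}
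   \leq\overline{f}\;\overline{f^2}
       +k\,\overline{f}\,\bigl(\overline{\Psi}-\overline f\,\bigr)
   =\overline f\;\overline{f\Psi}
   \leq\overline f\,\bigl(C\,\overline{f^2}\bigr)^{1/2}\,\overline\Psi .
\]
The last step uses the Cauchy inequality and \eqref{rci}. Hence
$\overline{f^2}\leq C(\overline f)^2$.
\end{proof}

The second lemma is needed only for the converse. We set
\[
   \langle g,h\rangle=\D[Pg,Ph],\qquad \|h\|=\D[Ph]^{1/2}.
\]
This seminorm vanishes on constants. For $n\geq2$, ellipticity and
Gagliardo's trace theorem \cite{G} show that $\|h\|^2$ is bounded above
and below by positive multiples of
\begin{equation}\label{gagl}
   \int_{\bd}\int_{\bd}\frac{|h(x)-h(z)|^2}{|x-z|^n}\,d\sigma_x\,d\sigma_z .
\end{equation}

\begin{lemma}\label{ramp}
For every $\delta>0$ there is $\eta\in W^{1/2,2}(\bd)$ with
$0\leq\eta\leq1$ and $\|\eta\|>0$ such that
\begin{equation}\label{linear}
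   \bigl\|f\circ\eta-(f(1)-f(0))\,\eta\bigr\|\leq\delta\,\|\eta\|\Lip f
\end{equation}
for every Lipschitz function $f$ on $[0,1]$.
\end{lemma}

\begin{proof}
Put $g(t)=f(t)-f(0)-(f(1)-f(0))t$. Then $g(0)=g(1)=0$, both $|g|$ and
$|g'|$ are at most $2\Lip f$, and the left side of \eqref{linear} is
$\|g\circ\eta\|$. If $n=1$, let $\eta$ be $0$ at one end of $\Omega$ and
$1$ at the other.

If $n\geq2$, take bi-Lipschitz coordinates $y=(y',y_n)$, $|y|<3$, near a
boundary point, in which $\Omega$ is given by $y_n>0$. For $0<\e<1$ let
$\eta_\e=\min\{1,(|y'|-1)_+/\e\}$ in this chart and $\eta_\e=1$ on the rest
of $\bd$. The function
\[
   g(\eta_\e(y'))\,(1-y_n/\e)_+ ,
\]
continued by zero to $\Omega$, has trace $g\circ\eta_\e$. Its gradient is
$O(\e^{-1}\Lip f)$, and it vanishes outside the set $1<|y'|<1+\e$,
$0<y_n<\e$, whose measure is $O(\e^2)$. Since $P$ minimizes $\D$, we get
$\|g\circ\eta_\e\|\leq c\Lip f$, with $c$ independent of $\e$ and $f$.

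On the other hand, \eqref{gagl} and Fatou's lemma give
\[
   \liminf_{\e\to0}\|\eta_\e\|^2\geq
   c_1\int_{|y'|<1}dy'\int_{1<|z'|<2}\frac{dz'}{|y'-z'|^n}=\infty .
\]
Indeed, if $d=1-|y'|<1/2$, the domain of the inner integral contains an
$(n-1)$-dimensional ball of radius $d$ on which $|y'-z'|\leq3d$, so this
integral is at least $c_2/d$. It remains to take $\eta=\eta_\e$ with $\e$
so small that $\delta\|\eta_\e\|>c$.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Suppose that \eqref{rci} holds for all $a<b$ in $J$. Then \eqref{goal}
holds, with the same constant $C$, for every $h\in W^{1/2,2}(\bd)$ with
values in $J$.
\end{theorem}

\begin{proof}
By Lemma \ref{trunc} and \eqref{defs} we may assume that $|\Psi|\leq k$.
Write $\Theta=\Theta_k$, $u=Ph$, $v=P(\Phi\circ h)$ and
$\gamma(t)=(t,\Phi(t))$. The function
\[
   \rho(t,y)=C\max_{|p|\leq k}\,(2py-p^2t)
\]
on $\R^2$ is nonnegative, subadditive, positively homogeneous and
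Lipschitz. We have
\begin{equation}\label{curve}
   \Theta(t)-\Theta(s)\leq\rho(\gamma(t)-\gamma(s)),\qquad s,t\in J .
\end{equation}
For $t\leq s$ the left side is nonpositive. For $t>s$, take for $p$ the
mean of $\Psi$ over $(s,t)$. This shows that the right side is at least
$C(t-s)p^2$, and \eqref{curve} follows from \eqref{rci}.

Define
\[
   F(z)=\inf_{s\in J}\,\bigl\{\Theta(s)+\rho(z-\gamma(s))\bigr\},
   \qquad z\in\R^2 .
\]
By \eqref{curve}, $F(\gamma(t))=\Theta(t)$ for $t\in J$, the infimum being
attained at $s=t$. By subadditivity,
\begin{equation}\label{oneside}
   F(z')\leq F(z)+\rho(z'-z),\qquad z,z'\in\R^2 .
\end{equation}
Thus $F$ is finite and Lipschitz. Consequently $w=F(u,v)$ belongs to
$W^{1,2}(\Omega)$, and
\[
   \tr w=F(h,\Phi\circ h)=\Theta\circ h=\tr(\Theta\circ u).
\]

Fix $\xi\in\R^n$ and apply \eqref{oneside} to the values of $(u,v)$ at $x$
and $x+\e\xi$. Divide by $\e$ and let $\e\to0^+$. Difference quotients of
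functions in $W^{1,2}$ converge in $L^2_{\rm loc}$, so
\[
   \xi\cdot\nabla w\leq\rho(\xi\cdot\nabla u,\ \xi\cdot\nabla v)
   \quad\text{a.e.\ in }\Omega .
\]
Outside a single null set this holds for all rational $\xi$, and hence, by
continuity, for all $\xi$. We may therefore choose $\xi=A(x)\nabla u(x)$,
which gives
\[
   A\nabla u\cdot\nabla w
   \leq C\max_{|p|\leq k}
     \bigl(2p\,A\nabla u\cdot\nabla v-p^2A\nabla u\cdot\nabla u\bigr)
   \leq C\,A\nabla v\cdot\nabla v ,
\]
because $A(\nabla v-p\nabla u)\cdot(\nabla v-p\nabla u)\geq0$. Together
with \eqref{theta} and \eqref{weak}, this yields
\[
   \D[\Phi\circ u]=\D[u,\Theta\circ u]=\D[u,w]\leq C\,\D[v]. \qedhere
\]
\end{proof}

The converse holds under the same assumptions on $A$ and $\Omega$.

\begin{theorem}\label{converse}
Suppose that \eqref{goal} holds for every $h\in W^{1/2,2}(\bd)$ with values
in $J$. Then \eqref{rci} holds, with the same constant $C$, for all $a<b$
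in $J$.
\end{theorem}

\begin{proof}
Put $\ell=\int_a^b(1+|\Psi|)$, and let $\tau:[0,1]\to[a,b]$ be the inverse
of $t\mapsto\ell^{-1}\int_a^t(1+|\Psi|)$. Since $|\Psi_k|\leq|\Psi|$ and
$\Psi_k^2\leq k|\Psi|$,
\[
   \Lip\tau\leq\ell,\qquad \Lip(\Phi_k\circ\tau)\leq\ell,\qquad
   \Lip(\Theta_k\circ\tau)\leq k\ell .
\]
Let $0<\delta<1$, take $\eta$ from Lemma \ref{ramp}, and set
$h=\tau\circ\eta$. Applying \eqref{linear} to $\Phi_k\circ\tau$ and letting
$k\to\infty$, we find
\[
   \D[P(\Phi\circ h)]=\liminf_{k\to\infty}\|\Phi_k\circ h\|^2
   \leq\left(\Bigl|\int_a^b\Psi\Bigr|+\delta\ell\right)^2\|\eta\|^2 .
\]
Next, \eqref{theta} and \eqref{weak} give
$\D[\Phi_k\circ Ph]=\langle h,\Theta_k\circ h\rangle$. Applying
\eqref{linear} to $\tau$ and $\Theta_k\circ\tau$ and using the Cauchy
inequality, we obtain for every $k$
\[
   \D[\Phi\circ Ph]\geq\langle h,\Theta_k\circ h\rangle
   \geq\left((b-a)\int_a^b\Psi_k^2-3\delta k\ell^2\right)\|\eta\|^2 .
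\]
Insert both estimates in \eqref{goal} and divide by $\|\eta\|^2$. Letting
first $\delta\to0$ and then $k\to\infty$ gives \eqref{rci}.
\end{proof}

\textbf{Remark 1.} If, in Theorem \ref{main}, $\Phi\circ h$ belongs to
$W^{1/2,2}(\bd)$, then the right side of \eqref{goal} has its usual meaning
(compare \cite[Lemma 1]{CM}). Indeed, $\Psi$ has constant sign on $J$, so
the increments of $\Phi-\Phi_k$ there tend to zero and are dominated by
those of $\Phi$. Dominated convergence in \eqref{gagl} gives
$\|\Phi\circ h-\Phi_k\circ h\|\to0$. For $n=1$ this is immediate.

\medskip

\textbf{Remark 2.} The proof of Theorem \ref{main} does not depend on the
linearity of the equation. Let $1<q<\infty$, and let
$u\in W^{1,q}(\Omega)$ be a weak solution of
$\operatorname{div}(|\nabla u|^{q-2}\nabla u)=0$. Suppose that
$0\leq\Psi\leq k$ and $\overline{\Psi^q}\leq C(\overline\Psi)^q$ on every
bounded interval. Repeat the argument with
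\[
   \Theta(t)=\int_0^t\Psi^q,\qquad
   \rho(t,y)=C\max_{0\leq p\leq k}\bigl(qp^{q-1}y-(q-1)p^qt\bigr)
\]
and $\xi=|\nabla u|^{q-2}\nabla u$, using Young's inequality in place of
the completed square. The result is
\[
   \int_\Omega|\nabla(\Phi\circ u)|^q\,dx\leq C\int_\Omega|\nabla v|^q\,dx
\]
for every $v\in W^{1,q}(\Omega)$ with the same trace as $\Phi\circ u$.

\medskip

\textbf{Example.} Let $\Psi(t)=|t|$. The ratio
$\overline{\Psi^2}/(\overline\Psi)^2$ on $(a,b)$ equals
\[
   \frac43\left(1-\frac{ab}{(a+b)^2}\right)\quad\text{if } ab\geq0,
   \qquad
   \frac43\,(1+r-2r^2)\quad\text{if } ab<0,
\]
where $r=|ab|/(a^2+b^2)$. The maxima are $4/3$, at $ab=0$, and $3/2$, at
$r=1/4$. Theorem \ref{main} gives
\[
   \D[\,|Ph|\,Ph\,]\leq\frac32\,\D[P(|h|\,h)]
\]
for all $h\in W^{1/2,2}(\bd)$, and
\[
   \D[(Ph)^2]\leq\frac43\,\D[P(h^2)]
\]
for nonnegative $h$. These are the inequalities stated in \cite{CM} for the
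Laplacian. By Theorem \ref{converse}, both constants are optimal for every
operator $L$ and every domain $\Omega$ considered here.

\end{document}
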